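\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiple-end solutions of the fractional Allen--Cahn equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire solutions of the planar Allen--Cahn equation driven by the fractional Laplacian of order $2s\in(0,2)$. For $s\in(1/2,1)$ and every $N\ge2$, we construct solutions whose nodal set consists of $N$ nearly parallel curves, going to infinity in $2N$ distinct directions. The curves follow any prescribed orbit of a Newtonian system with alternating power-law forces, which replaces the Toda lattice of the classical theory. The range of $s$ is sharp. For $s\in(0,1/2]$ the directions of the ends obey a balance law that forbids small angles, and for $s=1/2$ they must divide the plane into equal sectors.
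\end{abstract}

\maketitle

\section{Introduction and main results}

The equation $-\Delta u+W'(u)=0$ describes the equilibria of a medium with two stable phases, in the theory begun by van der Waals and developed by Cahn, Hilliard and Allen. When the interactions have long range, or when the transition occurs on the boundary of a body, the Laplacian gives way to one of its fractional powers. We deal with the resulting equation in the plane,
\begin{equation}\label{eq}
(-\Delta)^s u+W'(u)=0\quad\text{in }\R^2 .
\end{equation}
Here $s\in(0,1)$, the operator $(-\Delta)^s$ has symbol $|\cdot|^{2s}$, and $W\in C^4(\R)$ is an even potential with
\[
W>0\ \text{ in }(-1,1),\qquad W(1)=W'(1)=0,\qquad m:=W''(1)>0 .
\]
The model case is $W(r)=(1-r^2)^2/4$.

By the results of Cabr\'e \& Sire \cite{CS14,CS15} and Palatucci, Savin \& Valdinoci \cite{PSV13}, the one-dimensional equation has a unique odd increasing solution $w$ with $w(\pm\infty)=\pm1$, called the \emph{layer}. It produces solutions of \eqref{eq} with a straight interface. Next in complexity are the solutions in which finitely many interfaces reach infinity.

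\begin{definition}\label{ends}
Let $u:\R^2\to[-1,1]$ solve \eqref{eq}. We say that $u$ has \emph{$2N$ ends}, with directions $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$, if:
\begin{enumerate}
\item[(i)] outside a ball, $\{u=0\}$ is the union of $2N$ disjoint curves, and $u$ changes sign across each of them;
\item[(ii)] after the rotation taking $(\cos\theta_j,\sin\theta_j)$ to $(0,1)$, the $j$-th curve is a $C^1$ graph $x=\xi(y)$ over a half-line, with $\xi'(y)\to0$ as $y\to+\infty$;
\item[(iii)] $|u(p)|\to1$ as the distance of $p$ from $\{u=0\}$ tends to infinity.
\end{enumerate}
\end{definition}

For the classical equation these solutions are well understood. The first examples, obtained by odd reflections, have equally spaced ends \cite{DFP92,ACM07}. Del Pino, Kowalczyk, Pacard \& Wei \cite{dPKPW10} showed that the class is much larger: each orbit of the Toda lattice gives a solution with nearly parallel ends. Kowalczyk, Liu \& Pacard \cite{KLP12} then realized every angle with four ends, and Wang \& Wei \cite{WW19} proved that all solutions of finite Morse index have finitely many ends.

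Much less is known about \eqref{eq}. Saddle solutions were constructed by Cinti \cite{C13,C18} and studied further by Felipe-Navarro \& Sanz-Perela \cite{FS18}. For $s>1/2$, Chan, Liu \& Wei \cite{CLW17} built an axially symmetric solution of catenoidal type in $\R^3$. To our knowledge, it has been open for every $s\in(0,1)$ whether \eqref{eq} has multiple-end solutions beyond those given by reflections, and in particular whether the solutions of \cite{dPKPW10} have a nonlocal counterpart. We show that they do exactly when $s>1/2$.

Our point of departure is the work of Cozzi, D\'avila \& del Pino \cite{CDP20} on the one-dimensional evolutionary Peierls--Nabarro equation. They superpose $N$ moving layers and read the forces between them off the algebraic tail of $w$. An orbit of the resulting system is then corrected to an exact solution, in a norm dictated by the size of those tails. We follow this idea with the second space variable in the role of time. The layers now alternate in orientation and carry a line tension, which leads to the second-order system
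\begin{equation}\label{ode}
\zeta''=\gamma\,\RR(\zeta),\qquad
\RR_i(\zeta):=\sum_{j\ne i}(-1)^{i+j+1}\frac{\zeta_i-\zeta_j}{|\zeta_i-\zeta_j|^{1+2s}},\quad i=1,\dots,N .
\end{equation}
The constant $\gamma>0$ is given in \eqref{gamma}. We will see that, for $s>1/2$, every solution of \eqref{ode} with $\zeta_1(0)<\dots<\zeta_N(0)$ is global and has distinct limiting velocities $v_i^\pm:=\zeta_i'(\pm\infty)$.

For a small $\eps>0$, we introduce the scales and the weight
\begin{equation}\label{scales}
D:=\eps^{-\frac{2}{2s-1}},\qquad L:=\frac D\eps,\qquad \Phi(y):=(D+\eps|y|)^{-2s}.
\end{equation}
Then $\xi^0(y):=D\zeta(y/L)$ also solves \eqref{ode}. Given curves $x=\xi_i(y)$, we set $\sigma_i:=(-1)^{i+1}$ and
\begin{equation}\label{z}
z:=\sum_{i=1}^N\sigma_i(U_i+1)-1,\qquad U_i(x,y):=w\bigg(\frac{x-\xi_i(y)}{\sqrt{1+\xi_i'(y)^2}}\bigg).
\end{equation}

\begin{theorem}\label{main}
Let $s\in(1/2,1)$ and $N\ge2$, and let $\zeta$ be any solution of \eqref{ode} with $\zeta_1(0)<\dots<\zeta_N(0)$. For every small $\eps>0$ there exist $\xi\in C^2(\R;\R^N)$ with $\xi(0)=\xi^0(0)$ and a solution $u:\R^2\to(-1,1)$ of \eqref{eq} such that
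\begin{equation}\label{mainest}
|u-z|\le C\Phi,\qquad |\xi'-(\xi^0)'|\le C\eps^2,\qquad |\xi''-\gamma\RR(\xi)|\le C\eps\Phi ,
\end{equation}
with $C$ independent of $\eps$. The nodal set of $u$ consists of $N$ disjoint $C^1$ graphs over the $y$-axis, the $i$-th lying within $C\Phi(y)$ of $x=\xi_i(y)$. The solution has $2N$ ends, with slopes $dx/dy=\eps v_i^\pm+O(\eps^2)$.
\end{theorem}

No symmetry or non-degeneracy is required of $\zeta$. Unlike the classical ones, the ends need not have asymptotes. Indeed, \eqref{mainest} makes $\xi_N''$ comparable to $\Phi$, so the last curve departs from its limiting direction like $|y|^{2-2s}$.

The condition $s>1/2$ makes the force $|y|^{-2s}$ between two diverging ends integrable. When it fails, the forces must cancel at infinity. To express this, define
\[
h_s(\theta):=\int_\theta^\pi\int_0^\infty\frac{r\,dr\,d\phi}{(1+r^2-2r\cos\phi)^{1+s}}\quad\text{for }\theta\in(0,2\pi),
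\]
and extend $h_s$ periodically. This function is odd and is strictly decreasing in $(0,2\pi)$. Moreover, $\theta^{2s}h_s(\theta)$ has a positive limit as $\theta\to0^+$, and $h_{1/2}(\theta)=\cot(\theta/2)$.

\begin{theorem}\label{rigid}
Let $s\in(0,1/2]$ and let $u$ be a solution of \eqref{eq} with $2N$ ends. Then
\begin{equation}\label{balance}
\sum_{j\ne i}(-1)^jh_s(\theta_j-\theta_i)=0\quad\text{for }i=1,\dots,2N .
\end{equation}
As a consequence:
\begin{enumerate}
\item[(a)] the angle between any two ends is at least a positive constant depending only on $s$ and $N$;
\item[(b)] if $N=2$ and the ends point along two lines, these lines are orthogonal;
\item[(c)] if $s=1/2$, then $\theta_{j+1}-\theta_j=\pi/N$ for every $j$.
\end{enumerate}
\end{theorem}

For $s<1/2$, identity \eqref{balance} says that the limiting cone has zero nonlocal mean curvature, as one expects from the theorem of Millot, Sire \& Wang \cite{MSW19}. The case $s=1/2$ is more surprising. The limiting interfacial energy is then the ordinary length, for which any two crossing lines are stationary. Nevertheless, only equal angles occur.

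Two difficulties separate Theorem \ref{main} from \cite{CDP20}. The operator is nonlocal along the interfaces, and it has order $2s$ while the reduced system has order $2$. We handle both by writing \eqref{eq} as an integral equation, on which a small shear acts as a small perturbation in the supremum norm. Instead of imposing an orthogonality condition, we set the curvature of each interface \emph{equal} to the projection of the corrector on $w'$. The linearized problem is then a convolution equation of the second kind, which Wiener's lemma inverts with no loss of derivatives.

\begin{remark}
Several ingredients come from earlier work. The tilted layers in \eqref{z} are modeled on \cite{dPKPW10}, and the splitting of the corrector into inner and outer parts on \cite{dPKW11}. Alternating power-law forces appear for dislocations in \cite{PV15} and for sheets of nonlocal minimal surfaces in \cite{DPW18,CDSV23}; see \cite{HP26} for interacting fronts with $s<1/2$. The proof of \eqref{balance} is a nonlocal version of the Hamiltonian identities of Gui \cite{G08}. The algebra behind (c) is that of the Calogero--Moser locus \cite{AMM77}. We do not decide whether all angles occur for $s>1/2$, nor whether (c) extends to $s<1/2$.
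\end{remark}

Section \ref{secnot} fixes the notation, and Section \ref{secout} reduces Theorem \ref{main} to three propositions. These are proved in Sections \ref{secode}, \ref{seclin} and \ref{secerr}, and are combined in Section \ref{secfix}. Section \ref{secrig}, which is independent of the others, contains the proof of Theorem \ref{rigid}.

\section{Notation}\label{secnot}

Until Section \ref{secrig} we assume that $s\in(1/2,1)$ and that $\eps$ is small. The letters $C$ and $c$ denote positive constants depending only on $s$, $W$, $N$ and $\zeta$. We write $\jb{t}:=1+|t|$.

\subsection{The layer}
We use three known facts. For some $A>0$,
\begin{gather}
0<w'\le C\jb{X}^{-1-2s},\qquad |w''|\le C\jb{X}^{-2-2s},\label{w1}\\
\big|w(X)-\sgn X+AX|X|^{-1-2s}\big|\le C|X|^{-4s};\label{w2}
\end{gather}
see \cite{CS15} and \cite[Propositions 5.1 and 5.2]{CDP20}, where the wells are placed at $0$ and $1$. In addition, by \cite[Lemma 5.3]{DPV15},
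\begin{equation}\label{nondeg}
(-\partial_X^2)^s+W''(w)\ \text{ is nonnegative in }L^2(\R),\text{ with kernel spanned by }w'.
\end{equation}
Set
\[
F(r):=mr-W'(r),\qquad V:=m-W''(w),\qquad f:=F(w).
\]
Then $f'=Vw'$ and
\begin{equation}\label{Vf}
|V|+\jb{X}|V'|\le C\jb{X}^{-2s},\qquad |f'|+\jb{X}|f''|\le C\jb{X}^{-1-4s}.
\end{equation}
The line tension $\vartheta$, which is finite because $2s>1$, and the constant in \eqref{ode} are
\begin{equation}\label{gamma}
\vartheta:=\frac{s}{2\pi}\int_\R|\omega|^{2s-2}\big|\widehat{w'}(\omega)\big|^2\,d\omega,\qquad \gamma:=\frac{2mA}{\vartheta}.
\end{equation}

\subsection{The resolvent kernel}
Let $G$ be the kernel of $((-\Delta)^s+m)^{-1}$ in $\R^2$. It is radial and positive, with integral $1/m$. For bounded functions, \eqref{eq} is equivalent to
\begin{equation}\label{int}
u=G*F(u).
\end{equation}
The heat kernel $P_t$ of $(-\Delta)^s$ satisfies $P_t(p)+|p||\nabla P_t(p)|\le Ct(t^{1/2s}+|p|)^{-2-2s}$; see \cite{BJ07}. Integrating against $e^{-mt}\,dt$, we obtain
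\begin{equation}\label{G}
G(p)+|p||\nabla G(p)|\le C\bar G(p),\qquad \bar G(p):=\min\{|p|^{2s-2},|p|^{-2-2s}\}.
\end{equation}
In particular $\nabla G\in L^1(\R^2)$, and
\begin{equation}\label{shearG}
|G(\alpha+\beta,t)-G(\alpha,t)|\le C\eps\bar G(\alpha,t)\quad\text{if }|\beta|\le C\eps|t| .
\end{equation}
Let $\|\cdot\|_{1,\infty}$ be the norm of $L^1(\R)\cap L^\infty(\R)$. Since $2s>1$,
\begin{equation}\label{marg}
\int_\R\bar G(\alpha,t)\,d\alpha\le C\jb{t}^{-1-2s},\qquad
\int_\R\bar G(\alpha,t)|b(X+\alpha)|\,d\alpha\le C\|b\|_{1,\infty}\jb{t}^{-2-2s}.
\end{equation}
Put $\nu:=s-1/2$. Using $\jb{X}\le\jb{X+\alpha}\jb{\alpha}$ and $2s-\nu>1$, we get in the same way
\begin{equation}\label{marg2}
\int_\R\bar G(\alpha,t)\jb{X+\alpha}^{-2s}\,d\alpha\le C\jb{X}^{-\nu}\jb{t}^{\nu-2-2s}.
\end{equation}

The function $G_\kappa(\alpha):=\int_\R G(\alpha,t)\cos(\kappa t)\,dt$ has Fourier transform $((\omega^2+\kappa^2)^s+m)^{-1}$. The equation for the layer gives $w'=G_0*f'$.

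The effect of curvature is encoded in the operator
\begin{equation}\label{J}
\JJ q(X,y):=\int_\R K(X,t)\,\delta_q(y,t)\,dt=\int_\R J(X,\tau)\,q(y+\tau)\,d\tau ,
\end{equation}
where
\begin{gather*}
K(X,t):=\int_\R G(\alpha,t)f'(X+\alpha)\,d\alpha,\qquad \delta_q(y,t):=\int_0^t(t-\tau)\,q(y+\tau)\,d\tau,\\
J(X,\tau):=\int_{|\tau|}^\infty(t-|\tau|)K(X,t)\,dt .
\end{gather*}
By \eqref{marg} and \eqref{marg2},
\begin{equation}\label{Jb}
|J(X,\tau)|\le C\min\big\{\jb{\tau}^{-2s},\ \jb{X}^{-\nu}\jb{\tau}^{\nu-2s}\big\}.
\end{equation}

\subsection{The weight}
We set $\|g\|_*:=\sup|g|/\Phi$. From \eqref{scales},
\[
D^{-\nu}=\eps,\qquad L^{1-2s}\le D^{1-2s}=\eps^2,\qquad \Phi\le D^{-1}\le\eps^2 .
\]

\begin{lemma}\label{weight}
For $1\le\ell\le L$,
\begin{equation}\label{wt1}
\int_\R(\ell+|t|)^{-2s}\Phi(y+t)\,dt\le C\ell^{1-2s}\Phi(y).
\end{equation}
If $g$ is a Lipschitz function with $|g|+L|g'|\le C\Phi$, such as $\Phi$ itself, then
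\begin{equation}\label{wt2}
\int_\R\jb{t}^{-2s}|g(y+t)-g(y)|\,dt\le C\eps^2\Phi(y).
\end{equation}
\end{lemma}

\begin{proof}
If $|t|\le L$ or $|y+t|\ge|y|/2$, then $\Phi(y+t)\le C\Phi(y)$. The remaining $t$ satisfy $|t|\ge c(L+|y|)$, so they contribute at most $C(L+|y|)^{-2s}\int\Phi\le CL^{1-2s}\Phi(y)$. This proves \eqref{wt1}. For \eqref{wt2}, use $|g(y+t)-g(y)|\le C|t|\Phi(y)/L$ when $|t|\le L$, and \eqref{wt1} with $\ell=L$ otherwise.
\end{proof}

In particular, $\bar G*\Phi\le C\Phi$.

\section{Outline of the proof of Theorem \ref{main}}\label{secout}

The first ingredient concerns the reduced system.

\begin{proposition}\label{propode}
Let $\zeta$ be as in Theorem \ref{main}. Then $\zeta$ is global, $\zeta'$ is bounded, the limits $v_i^\pm$ exist, and for some $c_0>0$
\begin{equation}\label{gaps}
\zeta_{i+1}(t)-\zeta_i(t)\ge4c_0\jb{t}\quad\text{for all }t\in\R\text{ and }i<N .
\end{equation}
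If $e$ is continuous and $|e|\le\delta\jb{t}^{-2s}$ with $\delta$ small, then the solution of $\eta''=\gamma\RR(\eta)+e$ having the Cauchy data of $\zeta$ at $t=0$ is global and satisfies $|\eta'-\zeta'|\le C\delta$.
\end{proposition}

Let $\XX$ be the set of pairs $(\xi,\psi)\in C^2(\R;\R^N)\times C(\R^2)$ such that
\begin{equation}\label{X}
\xi(0)=\xi^0(0),\qquad|\xi'-(\xi^0)'|\le c_0\eps,\qquad|\xi''|\le\Lambda\Phi,\qquad\|\psi\|_*\le\sqrt\eps .
\end{equation}
The first two conditions alone imply
\begin{equation}\label{X2}
|\xi'|\le C\eps,\qquad\xi_{i+1}-\xi_i\ge2c_0(D+\eps|y|),\qquad|\RR(\xi)|+L|(\RR(\xi))'|\le C\Phi .
\end{equation}
We fix $\Lambda$, independent of $\eps$, so that they also imply $|\gamma\RR(\xi)|\le(\Lambda-1)\Phi$.

Write $X_i:=x-\xi_i(y)$. We look for a solution of the form
\begin{equation}\label{ansatz}
u=z+\sum_{i=1}^N\sigma_i\phi_i(X_i,y)+\psi .
\end{equation}
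Each inner corrector $\phi_i$ will solve a problem posed on a straight layer, namely
\begin{equation}\label{lin}
\phi-G*(V\phi)+\JJ q=G*(Vg),\qquad q(y)=\int_\R\phi(X,y)w'(X)\,dX ,
\end{equation}
where $V=V(X)$. Let $C_0(\R)$ be the space of continuous functions of $X$ vanishing at infinity, and let $\mathcal B:=C_b(\R;C_0(\R))$.

\begin{proposition}\label{proplin}
For every $g\in C(\R^2)$ with $\|g\|_*<\infty$, problem \eqref{lin} has a unique solution $\phi\in\mathcal B$. It is linear in $g$, and
\begin{equation}\label{linest}
|q|\le C\|g\|_*\Phi,\qquad|\phi|\le C\|g\|_*\big(\jb{X}^{-\nu}+\eps^2\big)\Phi .
\end{equation}
If $g$ depends only on $y$ and $|g|+L|g'|\le C\Phi$, then
\begin{equation}\label{slow}
\Big|q-\frac{2m}{\vartheta}\,g\Big|\le C\eps^2\Phi .
\end{equation}
On sets bounded in $\|\cdot\|_*$, the map $g\mapsto(\phi,q)$ is continuous for locally uniform convergence.
\end{proposition}

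Given $(\xi,\psi)\in\XX$, let $(\phi_i,q_i)$ be the solution of \eqref{lin} with datum
\begin{equation}\label{gi}
g_i(X,y):=A\,\RR_i(\xi(y))+\sigma_i\psi(X+\xi_i(y),y).
\end{equation}
The first term of $g_i$ is the tail of the other layers at the $i$-th curve. Define $u$ by \eqref{ansatz}, and set
\begin{equation}\label{E}
\EE:=G*F(u)-z-\sum_{i=1}^N\sigma_i\Big[G*\big(V(\phi_i+g_i)\big)-\JJ\xi_i''\Big](X_i,y).
\end{equation}

\begin{proposition}\label{properr}
For every $(\xi,\psi)\in\XX$ we have $\|\EE\|_*\le C\eps$.
\end{proposition}

If $\xi_i''=q_i$, then the $i$-th bracket in \eqref{E} equals $\phi_i$, by \eqref{lin}. Hence $u$ solves \eqref{int} as soon as
\begin{equation}\label{system}
\xi''=q\qquad\text{and}\qquad\psi=\EE ,
\end{equation}
where $q=(q_1,\dots,q_N)$. By \eqref{slow}, the first equation is a small perturbation of \eqref{ode}. We will solve \eqref{system} with Schauder's theorem.

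\section{Analysis of the dynamical system \eqref{ode}}\label{secode}

The forces in \eqref{ode} have both signs, but their resultant across each gap is repulsive. For $\zeta_1<\dots<\zeta_N$ and $l<N$, put
\[
S_l:=\sum_{j>l}\RR_j(\zeta)=\sum_{i\le l<j}(-1)^{i+j+1}(\zeta_j-\zeta_i)^{-2s},
\]
and observe that $\sum_j\RR_j=0$.

\begin{lemma}\label{S}
Every $S_l$ is positive. If the smallest gap is $\rho=\zeta_{l+1}-\zeta_l$, then $S_l\ge c\rho^{-2s}$.
\end{lemma}

\begin{proof}
Writing $r^{-2s}$ as a Laplace transform, we find that $\Gamma(2s)S_l$ equals
\[
\int_0^\infty\lambda^{2s-1}e^{-\lambda(\zeta_{l+1}-\zeta_l)}\bigg(\sum_{i\le l}(-1)^{l-i}e^{-\lambda(\zeta_l-\zeta_i)}\bigg)\bigg(\sum_{j>l}(-1)^{j-l-1}e^{-\lambda(\zeta_j-\zeta_{l+1})}\bigg)d\lambda .
\]
Each parenthesis is an alternating sum of decreasing terms that starts from $1$. It is therefore at least $1-e^{-\lambda\rho}$, and both claims follow.
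\end{proof}

\begin{proof}[Proof of Proposition \ref{propode}]
The system conserves the energy
\[
\frac{|\zeta'|^2}{2}+\frac{\gamma}{2s-1}\sum_{i<j}(-1)^{i+j+1}(\zeta_j-\zeta_i)^{1-2s}
=\frac{|\zeta'|^2}{2}+\frac{\gamma}{2s-1}\sum_{l<N}(\zeta_{l+1}-\zeta_l)S_l .
\]
By Lemma \ref{S}, the potential term is at least $c\rho^{1-2s}$. So the velocities are bounded, the gaps are bounded below, and $\zeta$ is global. Each sum $\sum_{j>l}\zeta_j'$ is increasing and the total momentum is constant. Hence the limits $v_i^\pm$ exist, and $v_1^+\le\dots\le v_N^+$.

Suppose that $I=\{a,\dots,b\}$, with $a<b$, is a maximal set of indices sharing the same $v_i^+$. Let
\[
\Pi:=\sum_{a\le i<j\le b}(\zeta_j-\zeta_i)=\sum_{i\in I}(2i-a-b)\zeta_i .
\]
Then $\Pi'\to0$ and $\Pi=o(t)$ as $t\to+\infty$. The forces exerted by the indices outside $I$ are $O(t^{-2s})$. Let $S_l^I$ be the quantities $S_l$ of the subsystem $I$. Summation by parts and Lemma \ref{S} give, for large $t$,
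\[
\Pi''=2\gamma\sum_{l=a}^{b-1}S_l^I+O(t^{-2s})\ge c\,\Pi^{-2s}.
\]
Since $\Pi'\to0$, this forces $\Pi'<0$. Then $\Pi$ is bounded and $\Pi''\ge c$, a contradiction. Thus the $v_i^+$ are distinct. Reversing time, so are the $v_i^-$, and \eqref{gaps} follows.

For the last claim, let $\mu(t):=\max_{[0,t]}|\eta'-\zeta'|$ for $t\ge0$. As long as $\mu\le c_0$, the derivative of $\RR$ is $O(\jb{t}^{-1-2s})$ on the segment joining $\zeta(t)$ and $\eta(t)$. As $|\eta-\zeta|\le t\mu$, we get
\[
|\eta''-\zeta''|\le\jb{t}^{-2s}(C\mu+\delta).
\]
The function $\jb{t}^{-2s}$ is integrable, so Gronwall's lemma gives $\mu\le C\delta$. For small $\delta$ this is less than $c_0$, and the bound persists for all $t\ge0$. Negative times are treated in the same way.
\end{proof}

\section{Linear theory. Proof of Proposition \ref{proplin}}\label{seclin}

We use the vector-valued Wiener lemma of Bochner \& Phillips \cite{BP42}; see also \cite{BG12}. It states the following. Let $\MM$ be an integrable function on $\R$ with values in a complex Banach algebra with unit $I$. If $I+\widehat\MM(\kappa)$ is invertible for every $\kappa\in\R$, then its inverse has the form $I+\widehat{\MM_1}(\kappa)$ with $\MM_1$ integrable.

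We apply this in the algebra of bounded operators on the complexification of $C_0(\R)$. Write $\pi_w\chi:=\int\chi w'$. The left-hand side of \eqref{lin} is
\[
\TT\phi(y):=\phi(y)+\int_\R\MM(t)\phi(y+t)\,dt,\qquad \MM(t)\chi:=-G(\cdot,t)*(V\chi)+(\pi_w\chi)\,J(\cdot,t).
\]
The kernel $\MM$ is even, and it is norm continuous for $t\ne0$. By \eqref{marg} and \eqref{Jb}, $\|\MM(t)\|\le C\jb{t}^{-2s}$. The symbol of $\TT$ is
\[
T_\kappa\chi=\chi-G_\kappa*(V\chi)+(\pi_w\chi)J_\kappa,\qquad J_\kappa:=\int_\R J(\cdot,t)\cos(\kappa t)\,dt .
\]
Taking $q=e^{i\kappa y}$ in \eqref{J}, we find for $\kappa\ne0$
\begin{equation}\label{Jk}
J_\kappa=\int_\R K(\cdot,t)\,\frac{1-\cos\kappa t}{\kappa^2}\,dt=\frac{w'-G_\kappa*(Vw')}{\kappa^2}.
\end{equation}

\begin{lemma}\label{symbol}
The operator $T_\kappa$ is invertible for every $\kappa\in\R$. Moreover,
\begin{equation}\label{pair}
\int_\R(T_0\chi)f'=\vartheta\,\pi_w\chi\quad\text{for all }\chi\in C_0(\R).
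\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's identity and $\widehat{f'}=(|\omega|^{2s}+m)\widehat{w'}$,
\[
\int_\R J_\kappa f'=\frac{1}{2\pi\kappa^2}\int_\R\bigg(\frac1{|\omega|^{2s}+m}-\frac1{(\omega^2+\kappa^2)^s+m}\bigg)\big|\widehat{f'}\big|^2\,d\omega\longrightarrow\vartheta
\]
as $\kappa\to0$. The convergence is dominated, since $(\omega^2+\kappa^2)^s-|\omega|^{2s}\le s\kappa^2|\omega|^{2s-2}$. Thus $\int J_0f'=\vartheta$. Also $\int(G_0*(V\chi))f'=\int V\chi w'=\int\chi f'$, and \eqref{pair} follows.

Since $V$ vanishes at infinity and $G_\kappa\in L^1(\R)$, the operator $T_\kappa-I$ is compact. It is therefore enough to prove that $T_\kappa$ is injective.

Suppose first that $\chi=G_\kappa*(V\chi)$. As $V\chi\in L^2(\R)$, we have $\chi\in H^{2s}(\R)$ and
\[
(-\partial_X^2+\kappa^2)^s\chi+W''(w)\chi=0 .
\]
By \eqref{nondeg}, $\chi$ vanishes if $\kappa\ne0$, and it is a multiple of $w'$ if $\kappa=0$.

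Now let $T_\kappa\chi=0$. If $\kappa\ne0$, then \eqref{Jk} shows that the previous observation applies to $\chi+\kappa^{-2}(\pi_w\chi)w'$. This function must vanish. Applying $\pi_w$ and using $\pi_ww'>0$, we get $\pi_w\chi=0$ and then $\chi=0$. If $\kappa=0$, then \eqref{pair} gives $\pi_w\chi=0$. So $\chi$ is a multiple of $w'$ and, again, $\chi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplin}]
By Lemma \ref{symbol} and Wiener's lemma, $\TT$ is invertible on $\mathcal B$. Its inverse is the identity plus a convolution in $y$ with an integrable kernel. This gives existence and uniqueness. It also gives the continuity statement: if $g_n\to g$ locally uniformly and boundedly, then $Vg_n\to Vg$ uniformly in $X$ and locally uniformly in $y$.

By \eqref{wt2}, the operator $\Phi^{-1}\TT\Phi-\TT$ has norm at most $C\eps^2$ on $\mathcal B$. Hence $\Phi^{-1}\TT\Phi$ is invertible, with
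\begin{equation}\label{inv}
\|\TT^{-1}b\|_*\le C\|b\|_*\quad\text{for }b\in\Phi\mathcal B .
\end{equation}
In particular, $\|\phi\|_*+\|q\|_*\le C\|g\|_*$.

To obtain the decay in $X$, write $\phi=G*(V(\phi+g))-\JJ q$. By \eqref{marg2} and \eqref{wt1}, the first term is at most $C\|g\|_*\jb{X}^{-\nu}\Phi$. In the second term, we use the second bound of \eqref{Jb} for $|\tau|\le L$, where $\Phi(y+\tau)\le C\Phi(y)$. For $|\tau|>L$ we use the first bound, together with \eqref{wt1} for $\ell=L$. This proves \eqref{linest}.

Finally, let $g=g(y)$ be as in the statement and let $\chi:=T_0^{-1}(G_0*V)$. By \eqref{wt2}, both $\TT(g\chi)$ and $G*(Vg)$ differ from $g\,G_0*V$ by $O(\eps^2\Phi)$. So \eqref{inv} gives $\|\phi-g\chi\|_*\le C\eps^2$. By \eqref{pair},
\[
\vartheta\,\pi_w\chi=\int_\R(G_0*V)f'=\int_\R Vw'=F(1)-F(-1)=2m,
\]
and \eqref{slow} follows.
\end{proof}

\section{Estimate of the error. Proof of Proposition \ref{properr}}\label{secerr}

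Let $(\xi,\psi)\in\XX$, and write $a_i:=(1+(\xi_i')^2)^{-1/2}=1+O(\eps^2)$. We treat in turn the bending of a single layer and the interaction between different layers.

\begin{lemma}\label{bend}
For every $i$, we have $G*F(U_i)=U_i-(\JJ\xi_i'')(X_i,y)+O(\eps\Phi)$.
\end{lemma}

\begin{proof}
We drop the index $i$ and fix $(x,y)$. Put $X:=x-\xi(y)$, $b:=\xi'(y)$, $a_t:=a(y+t)$, and
\[
\delta(t):=\xi(y+t)-\xi(y)-bt=\delta_{\xi''}(y,t).
\]
The function $(x+\alpha,y+t)\mapsto w(a_0(X+\alpha-bt))$ is a planar layer. It solves \eqref{int} and agrees with $U$ at $(x,y)$. We subtract its equation and shift $\alpha$ by $bt$, obtaining
\[
(G*F(U)-U)(x,y)=\iint G(\alpha+bt,t)\Big[f\big(a_t(X+\alpha-\delta(t))\big)-f\big(a_0(X+\alpha)\big)\Big]\,d\alpha\,dt .
\]
By \eqref{Vf}, the functions $\jb{Y}f'$ and $\jb{Y}f''$ belong to $L^1\cap L^\infty$. Therefore
\begin{align*}
\big\|f(a_t(\cdot-\delta))-f(a_0(\cdot-\delta))\big\|_{1,\infty}&\le C|a_t-a_0|,\\
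\big\|f(a_0(\cdot-\delta))-f(a_0\,\cdot)+\delta a_0f'(a_0\,\cdot)\big\|_{1,\infty}&\le C|\delta|\min\{|\delta|,1\},\\
\big\|a_0f'(a_0\,\cdot)-f'\big\|_{1,\infty}&\le C\eps^2 .
\end{align*}
We use these to replace the bracket by $-\delta(t)f'(X+\alpha)$, and \eqref{shearG} to replace $G(\alpha+bt,t)$ by $G(\alpha,t)$. The resulting integral is $-\JJ\xi''(X,y)$. By \eqref{marg}, the error is at most
\begin{equation}\label{rem}
C\int_\R\jb{t}^{-2-2s}\Big(|a_t-a_0|+\eps|\delta(t)|+|\delta(t)|\min\{|\delta(t)|,1\}\Big)\,dt .
\end{equation}
Now, $|\xi''|\le\Lambda\Phi$ and $|\xi'|\le C\eps$ give
\[
|a_t-a_0|\le C\eps\bigg|\int_0^t\Phi(y+\tau)\,d\tau\bigg|,\qquad|\delta(t)|\le C|t|\bigg|\int_0^t\Phi(y+\tau)\,d\tau\bigg| .
\]
By Fubini's theorem and \eqref{wt1}, the first two terms of \eqref{rem} contribute $O(\eps\Phi(y))$. The same is true of the third term over $|t|\le\sqrt D$, because there $|\delta|\le CD^{1-2s}=C\eps^2$. Over $|t|>\sqrt D$, it contributes at most
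\[
C\int_\R(\sqrt D+|\tau|)^{-2s}\Phi(y+\tau)\,d\tau\le CD^{-\nu}\Phi(y)=C\eps\Phi(y).\qedhere
\]
\end{proof}

Let $z_0:=\sum_i\sigma_i-1$, so that $z=z_0+\sum_i\sigma_iU_i$.

\begin{lemma}\label{inter}
We have
\begin{gather}
F(z)=mz_0+\sum_i\sigma_iF(U_i)+\sum_i\sigma_iV(X_i)\,A\,\RR_i(\xi)+O(\eps^2\Phi),\label{Fz}\\
F'(z)=\sum_iV(X_i)+O(\eps^2).\label{Fz2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to argue in the set $\Omega_i$ where $|X_i|\le|X_j|$ for all $j$. There, for $j\ne i$, the variable $X_j$ has the sign of $i-j$, and $|X_j|\ge c_0(D+\eps|y|)$. Thus $V(X_j)=O(\Phi)$ and
\begin{equation}\label{zi}
z=\sigma_iU_i+\tau_i,\qquad\tau_i:=\sum_{j\ne i}\sigma_j\big(U_j-\sgn(i-j)\big)=O(\Phi).
\end{equation}
Since $V(a_iX_i)=V(X_i)+O(\eps^2)$, this proves \eqref{Fz2}.

Next, we expand $W'(z)$ at $\sigma_iU_i$, and $W'(U_j)$ at $\pm1$ for $j\ne i$. As $W$ is even,
\[
F(z)-mz_0-\sum_j\sigma_jF(U_j)=\sum_j\sigma_jW'(U_j)-W'(z)=V(a_iX_i)\,\tau_i+O(\Phi^2).
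\]
By \eqref{w2}, the mean value theorem, and the identity $X_j=X_i+\xi_i-\xi_j$,
\[
\tau_i=\sigma_iA\,\RR_i(\xi)+O\big((\eps^2+|X_i|/D)\,\Phi\big).
\]
The function $XV(X)$ is bounded and $1/D\le\eps^2$, so \eqref{Fz} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{properr}]
By \eqref{X} and \eqref{X2}, $\|g_i\|_*\le C$. Hence \eqref{linest} gives $u-z=O(\Phi)$. For $i\ne j$, one of $|X_i|$ and $|X_j|$ is at least $c_0D$, so \eqref{linest} also gives
\[
|V(X_i)\,\phi_j(X_j,y)|\le C(D^{-\nu}+\eps^2)\Phi\le C\eps\Phi .
\]
Expanding $F(u)=F(z)+F'(z)(u-z)+O(\Phi^2)$ and using Lemma \ref{inter}, we obtain
\begin{equation}\label{Fu}
F(u)=mz_0+\sum_i\sigma_iF(U_i)+\sum_i\sigma_i\big[V(\phi_i+g_i)\big](X_i,y)+O(\eps\Phi).
\end{equation}
For any function $b=b(X,y)$ with $\|b\|_*\le C$, a change of variables and \eqref{shearG} show that
\begin{align*}
\big(G*[b(X_i,\cdot)]\big)(x,y)&=\iint G\big(\alpha+\xi_i(y+t)-\xi_i(y),t\big)\,b(X_i+\alpha,y+t)\,d\alpha\,dt\\
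&=(G*b)(X_i,y)+O(\eps\Phi).
\end{align*}
We now convolve \eqref{Fu} with $G$. Using the last identity, Lemma \ref{bend}, and $G*(mz_0)=z_0$, we conclude that $\EE=O(\eps\Phi)$.
\end{proof}

\section{Solving for $\xi$ and $\psi$. Proof of Theorem \ref{main}}\label{secfix}

The set $\XX$ is nonempty, closed and convex in the Fr\'echet space $C^2_{\rm loc}(\R;\R^N)\times C_{\rm loc}(\R^2)$. Let $(\xi,\psi)\in\XX$. By linearity, \eqref{gi}, \eqref{linest}, \eqref{slow} and \eqref{gamma}, the function $e:=q-\gamma\RR(\xi)$ satisfies
\begin{equation}\label{e}
\|e\|_*\le C(\eps^2+\|\psi\|_*).
\end{equation}
Let $\tilde\xi$ be the solution of
\[
\tilde\xi''=\gamma\RR(\tilde\xi)+e,\qquad\tilde\xi(0)=\xi^0(0),\qquad\tilde\xi'(0)=(\xi^0)'(0).
\]
In the variables $\tilde\xi(y)=D\eta(y/L)$, this is the problem of Proposition \ref{propode} with $\delta=\|e\|_*$, because $D/L^2=D^{-2s}$. Consequently,
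\begin{equation}\label{xit}
|\tilde\xi'-(\xi^0)'|\le C\eps\|e\|_*\le c_0\eps ,
\end{equation}
and then $|\tilde\xi''|\le\Lambda\Phi$ by the choice of $\Lambda$. In view of Proposition \ref{properr}, the map
\[
(\xi,\psi)\longmapsto(\tilde\xi,\EE)
\]
sends $\XX$ into itself. It is continuous, by Proposition \ref{proplin}, dominated convergence, and the continuous dependence of solutions of ordinary differential equations on their data.

We claim that its image is relatively compact. Convolution with $G$ takes bounded families into equicontinuous ones, since $G\in L^1(\R^2)$. So does $\JJ$, since $J\in L^1(\R;C_0(\R))$. By \eqref{lin}, the functions $\phi_i$ and $q_i$ are then equicontinuous, and so is $\tilde\xi''$. The functions $z$ and $\xi$ are uniformly Lipschitz, so \eqref{E} shows that $\EE$ is equicontinuous too. The claim follows from the Arzel\`a--Ascoli theorem.

The Schauder--Tychonoff theorem now provides a fixed point, which solves \eqref{system}. The corresponding $u$ solves \eqref{int}. At the fixed point $\|\psi\|_*\le C\eps$, so \eqref{mainest} follows from \eqref{linest}, \eqref{e} and \eqref{xit}.

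It remains to describe $u$. Since $\nabla G\in L^1$, we may differentiate \eqref{int} twice. Thus $u$ is a classical solution, bounded in $C^2(\R^2)$ independently of $\eps$.

By \eqref{zi}, $M:=\sup u\le1+C\eps^2$. A limit of translates of $u$ attains the value $M$, and the equation at that point gives $W'(M)\le0$. As $W'>0$ just above $1$, we get $M\le1$. Since $u\not\equiv1$, the equation also prevents $u$ from attaining the value $1$. In the same way, $u>-1$.

In $\Omega_i$ we have $u=\sigma_iw(a_iX_i)+O(\Phi)$. This gives (iii) of Definition \ref{ends}, and confines the zeros of $u$ to the sets $|X_i|\le C\Phi$. Interpolating in $x$ with the $C^2$ bound, we get $\sigma_i\partial_xu\ge c$ where $|X_i|\le1$. Hence the nodal set consists of $N$ graphs of class $C^1$, and $u$ changes sign across each of them.

Since $\Phi$ is integrable, $\xi_i'$ has limits $b_i^\pm=\eps v_i^\pm+O(\eps^2)$ at $\pm\infty$. These are distinct on each side. As $y\to\pm\infty$, the translates of $u$ along the $i$-th curve converge locally uniformly, hence in $C^1_{\rm loc}$, to a planar layer of slope $b_i^\pm$. So the slope of the $i$-th nodal graph tends to $b_i^\pm$, and $u$ has $2N$ ends.\qed

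\section{Rigidity results. Proof of Theorem \ref{rigid}}\label{secrig}

Let now $s\in(0,1/2]$. Constants may depend on $u$. By \cite[Lemma 4.4]{CS14}, $u$ is bounded in $C^2(\R^2)$. Let $d(p)$ be the distance from $p$ to $\{u=0\}$, and set $\bar u:=1$ where $u\ge0$ and $\bar u:=-1$ elsewhere. We have
\begin{equation}\label{decay}
|u-\bar u|\le C\jb{d}^{-2s}.
\end{equation}
Indeed, suppose that $r:=d(p)/2$ is large and, say, $u(p)>0$. By (iii) of Definition \ref{ends}, the function $v:=1-u$ satisfies $(-\Delta)^sv+\frac m2v\le0$ in $B_r(p)$. It then lies below the supersolution $2\Psi((\cdot-p)/r)+Cr^{-2s}$, where $\Psi\ge0$ is smooth, $\Psi(0)=0$ and $\Psi=1$ outside $B_1$. This gives \eqref{decay}.

The relevant scale for the forces is
\[
\Lambda_R:=\int_0^R\jb{t}^{-2s}\,dt ,
\]
which diverges as $R\to\infty$ precisely because $s\le1/2$.

\subsection{The balance law}
Fix an index $i$ and rotate so that the $i$-th end is the graph $x=\xi(y)$, with $\xi'\to0$ as $y\to+\infty$. Let $\eta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
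\[
\chi(x,y):=\chi_1(x/y)\,\eta_R(y),\qquad\eta_R(y):=\eta(y/R)-\eta(y/y_1).
\]
Here $\chi_1\in C_c^\infty(\R)$ equals $1$ near $0$ and has small support, and $y_1$ is large and fixed. We choose them so that the cone supporting $\chi$ avoids all other directions $\theta_j$, and so that the support of $\chi$ meets the nodal set only along the $i$-th end, where $\chi_1=1$.

Let $k(p)$ be the kernel of $(-\Delta)^s$, a positive multiple of $|p|^{-2-2s}$. Split it as $k=k_0+k_1$, where $k_1$ is smooth and radial, vanishes near $0$, and equals $k$ outside $B_1$. For $l=0,1$, put
\[
M_l(p,p'):=\partial_x\big(\chi(p)k_l(p-p')\big)+\partial_{x'}\big(\chi(p')k_l(p-p')\big).
\]
These kernels are symmetric, and
\[
|M_l(p,p')|\le\frac{C}{|p-p'|^{2+2s}}\bigg(|\nabla\chi(p)|+|\nabla\chi(p')|+\frac{|\chi(p)-\chi(p')|}{|p-p'|}\bigg).
\]
We multiply \eqref{eq} by $\chi\,\partial_xu$, symmetrize, and integrate by parts. The result is
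\begin{equation}\label{stress}
\iint|u(p)-u(p')|^2(M_0+M_1)\,dp\,dp'=-4\int W(u)\,\partial_x\chi .
\end{equation}

\begin{lemma}\label{sharp}
As $R\to\infty$, we have $\iint|\bar u(p)-\bar u(p')|^2M_1\,dp\,dp'=o(\Lambda_R)$.
\end{lemma}

\begin{proof}
Introduce the weight
\[
\varpi(p):=\jb{|p|}^{-1-2s}\min\{1,R/|p|\}+R^{-1}\jb{d(p)}^{-2s}\mathbf 1_{B_{CR}}(p).
\]
For $r,\rho\ge1$, the set $\{d\le\rho\}\cap B_r$ has area at most $C\rho r$. It follows that
\begin{equation}\label{varpi}
\int\varpi\le C\Lambda_R,\qquad\int\varpi\,\jb{d}^{-\lambda}=o(\Lambda_R)\quad\text{for every }\lambda>0 .
\end{equation}
Let $r_p:=1+c|p|$, with $c$ small. The gradient of $\chi$ is the sum of two terms supported in $B_{CR}$. One is $O(1/R)$. The other is $O(1/\jb{|p|})$, and its support lies in the union of a fixed ball and a cone that stays away from all the ends. Therefore
\begin{equation}\label{Mb}
\max_{B_{r_p}(p)}|\nabla\chi|\le C\jb{d(p)}^{2s}\varpi(p),\qquad\int_{|p'-p|\ge r_p}|M_1|\,dp'\le C\varpi(p).
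\end{equation}
The second bound uses $|\nabla\chi(p')|\le C/\jb{|p'|}$ and, for $p$ far from the support of $\chi$, the estimate $\int|\nabla\chi|\le CR$.

By \eqref{decay}, $W(u)\le C\jb{d}^{-4s}$. So the right-hand side of \eqref{stress} is $o(\Lambda_R)$.

Next, put $\delta:=\jb{d(p)}^{-2s}$. By \eqref{decay} and interpolation with the $C^2$ bound, we have $|u(p)-u(p')|\le C\min\{\delta,\delta^{1/2}|p-p'|\}$ for $|p-p'|\le1$. Hence
\[
\int_{B_1(p)}\frac{|u(p)-u(p')|^2}{|p-p'|^{2+2s}}\,dp'\le C\delta^{2-s}.
\]
The contribution of $M_0$ to \eqref{stress} is thus at most $C\int\varpi\jb{d}^{-2s(1-s)}=o(\Lambda_R)$.

Finally, consider the seminorm $[v]^2:=\iint|v(p)-v(p')|^2|M_1|$. By the symmetry of $M_1$, \eqref{decay} and \eqref{Mb},
\[
[u-\bar u]^2\le C\int\varpi\,\jb{d}^{-2s}=o(\Lambda_R).
\]
If $\bar u(p)\ne\bar u(p')$, then $|p-p'|\ge d(p)$. So \eqref{Mb} also gives $[\bar u]^2\le C\int\varpi\le C\Lambda_R$. By the Cauchy--Schwarz inequality, replacing $u$ with $\bar u$ in the term containing $M_1$ costs $o(\Lambda_R)$.
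\end{proof}

\begin{proof}[Proof of \eqref{balance}]
Since $\bar u^2=1$ and $\iint M_1=0$, the integral in Lemma \ref{sharp} equals $-4\int\bar u\,\partial_x(\chi\,k_1*\bar u)$. Replacing $u$ by $-u$ if necessary, we may assume that $\bar u=\sgn(x-\xi(y))$ almost everywhere on the support of $\chi$. Integrating in $x$, we get
\begin{equation}\label{force}
\int_\R\eta_R(y)\,(k_1*\bar u)(\xi(y),y)\,dy=o(\Lambda_R).
\end{equation}
Extend $\xi$ by a constant for $y\le y_1$, and write $\bar u=\sgn(x-\xi(y))+\tilde u$.

The first term contributes to \eqref{force} the quantity $\iint\eta_R(y)\,\Xi(y,y')\,dy\,dy'$, where
\[
\Xi(y,y'):=\int_{-(\xi(y)-\xi(y'))}^{\xi(y)-\xi(y')}k_1(\beta,y-y')\,d\beta .
\]
This kernel is antisymmetric, so we may replace $\eta_R(y)$ by $(\eta_R(y)-\eta_R(y'))/2$. For every $\lambda>0$ we have $|\xi(y)-\xi(y')|\le\lambda|y-y'|+C_\lambda$. Moreover, $\int|\eta_R(y+t)-\eta_R(y)|\,dy\le C\min\{|t|,R\}$. The contribution is therefore at most
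\[
C\int_\R\min\{|t|,R\}\,(\lambda|t|+C_\lambda)\,\jb{t}^{-2-2s}\,dt\le C\lambda\Lambda_R+C'_\lambda ,
\]
which is $o(\Lambda_R)$ because $\lambda$ is arbitrary.

Outside a ball, $\tilde u$ vanishes almost everywhere in a cone around the positive $y$-axis. Its dilations converge almost everywhere to a step function $\tilde u_\infty$ of the angle $\phi\in(0,2\pi)$ measured from that axis. Up to a common sign, $\tilde u_\infty$ jumps by $2(-1)^j$ at $\phi=\theta_j-\theta_i$ for each $j\ne i$. It has one further jump at $\phi=\pi$, where $h_s$ vanishes. By dominated convergence and polar coordinates,
\[
\lim_{y\to+\infty}y^{2s}(k_1*\tilde u)(\xi(y),y)=-c\int_0^{2\pi}\tilde u_\infty h_s'\,d\phi=\pm2c\sum_{j\ne i}(-1)^jh_s(\theta_j-\theta_i),
\]
with $c>0$. Since $\int\eta_R(y)y^{-2s}\,dy$ is comparable to $\Lambda_R$, estimate \eqref{force} forces this limit to vanish.
\end{proof}

\subsection{Consequences of the balance law}

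\begin{proof}[Proof of (a)]
Suppose that the smallest angle $\alpha$ tends to $0$ along a sequence of solutions of \eqref{balance}. Passing to a subsequence, take the maximal group of consecutive directions that contains a closest pair and has all its gaps $O(\alpha)$. The gaps bordering this group are much larger than $\alpha$. Measured from the first direction and divided by $\alpha$, the group converges to points $0=t_1<\dots<t_n$, with $n\ge2$. We multiply the balance law for the first direction by $\alpha^{2s}$ and pass to the limit. This gives $\sum_{j=2}^n(-1)^jt_j^{-2s}=0$, which is impossible for an alternating sum of strictly decreasing positive terms.
\end{proof}

\begin{proof}[Proof of (b)]
For the directions $0,\theta,\pi,\pi+\theta$, identity \eqref{balance} reads $h_s(\theta)=h_s(\pi-\theta)$. Since $h_s$ is strictly decreasing, $\theta=\pi/2$.
\end{proof}

\begin{proof}[Proof of (c)]
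Let $P(t):=\sin^{-2}(t/2)$ and $g(\theta):=\sum_j(-1)^j\cot\frac{\theta-\theta_j}2$. For each $i$, we can write
\[
(-1)^ig(\theta_i+t)=\cot\frac t2+r_i(t),\qquad r_i(t):=\sum_{j\ne i}(-1)^{i+j}\cot\frac{t+\theta_i-\theta_j}{2},
\]
and \eqref{balance} says that $r_i(0)=0$. Thus the $2\pi$-periodic meromorphic function
\[
g(\theta)^2-\sum_jP(\theta-\theta_j)
\]
has no poles. It tends to $0$ as $\operatorname{Im}\theta\to\pm\infty$, because $\sum_j(-1)^j=0$. So it vanishes identically.

Its derivative at $\theta_i$ is $2r_i''(0)-\sum_{j\ne i}P'(\theta_i-\theta_j)$. Also, $2r_i''(0)=-\sum_{j\ne i}(-1)^{i+j}P'(\theta_i-\theta_j)$. Hence
\[
\sum_{j\ne i,\ j-i\text{ even}}P'(\theta_i-\theta_j)=0\quad\text{for every }i .
\]
In other words, the $N$ directions with index of a given parity form a critical point of $\sum_{i<j}P(\theta_j-\theta_i)$. As $P''>0$ in $(0,2\pi)$, this function is strictly convex on ordered configurations, modulo rotations. Its only critical points are therefore the regular polygons.

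It remains to locate one polygon with respect to the other. Let $\alpha:=\theta_2-\theta_1\in(0,2\pi/N)$. In \eqref{balance} with $i=1$, the terms with $j$ odd cancel by symmetry, leaving
\[
0=\sum_{l=0}^{N-1}\cot\Big(\frac\alpha2+\frac{\pi l}N\Big)=N\cot\frac{N\alpha}2 .
\]
Thus $\alpha=\pi/N$, and the proof of Theorem \ref{rigid} is complete.
\end{proof}

\end{document}
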